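\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\W}{\mathcal W}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Lie}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\sect}[1]{\par\bigskip\textbf{\boldmath #1}\par\nobreak\smallskip}
\newcommand{\topic}[1]{\par\medskip\noindent$\bullet$ \textit{#1}\par\nobreak\smallskip}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\pf}{\par\smallskip\noindent\textit{Proof.}\ }
\newcommand{\done}{\hfill$\square$\par}

\begin{document}

\bigskip
\begin{center}
\textbf{A SHORT PROOF OF H\'ENAUT'S THEOREM\\ ON THE SYMMETRIES OF IMPLICIT PLANAR WEBS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
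\end{center}

\sect{1. Introduction}

Consider a differential equation
\[
F(x,y,y')=a_0\,(y')^d+a_1\,(y')^{d-1}+\cdots+a_d=0,\qquad d\geq 3,
\]
whose coefficients are holomorphic on a connected open set $U\subset\mathbb C^2$ and whose discriminant $\Delta$ is not identically zero. Write $|\Delta|$ for the zero set of $\Delta$ and $U^*$ for its complement, which is connected. Near a point of $U^*$, the binary form $\Phi=\sum a_j\,dy^{d-j}dx^j$ is a product of $d$ pairwise independent $1$-forms $\omega_i$. The foliations $\omega_i=0$ make up the \emph{web} $\W(d)$ presented by $F$. The equations $gF=0$, with $g$ an invertible holomorphic function, all present this web and form the \emph{class} of $F$.

A \emph{symmetry} of $\W(d)$ is a local holomorphic vector field $X=\alpha\partial_x+\beta\partial_y$ whose flow preserves each foliation, which means that $\Lie_X\omega_i\wedge\omega_i=0$ for all $i$. Here $\Lie_X=i_Xd+d\,i_X$ is the Lie derivative. The sheaves of holomorphic functions, vector fields and symmetries are denoted by $\Oh$, $\Theta$ and $\Sy$.

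\smallskip
\'E.~Cartan found that the symmetries of a $3$-web at a generic point form a space of dimension $0$, $1$ or $3$ [C-1908]. Goldberg and Lychagin give a modern treatment, in which the curvature is normalized to $1$ and the differential invariants of the resulting coframe are studied [GL-2006]. H\'enaut took up the problem for implicit equations. His main theorem [H\'e-2017, Theorem~2] concerns $d=3$ and has two parts. First, $\Sy$ is the kernel of a connection of rank $3$ with poles on $|\Delta|$. Second, $\dim\Sy$ is the corank of an explicit $3\times3$ matrix attached to the class of $F$, and this matrix vanishes exactly for hexagonal webs. His argument uses $\mathcal D$-modules, Cartan--Spencer prolongation, several long identities in the $a_j$, and a method of Ripoll [R-2005]. Some of his results were later recovered with Lie group methods by Cresson and Palafox [CP-2024]. We refer throughout to the 2017 preprint, which we have not compared with the journal version [H\'e-2022].

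\smallskip
This note gives a short proof of the whole theorem (Theorem~1 below). We obtain the connection by differentiating the equation $\Lie_X\omega_i=\lambda\omega_i$ once, and its poles from one linear system of size $4$. The dimension count then comes from a single commutation relation, used twice. Besides linear differential equations and the Frobenius theorem, we need only the classical description of hexagonal webs, and all computations can be done by hand. H\'enaut's companion result, that $\Sy$ is a local system of rank $0$, $1$ or $3$ on $U^*$ for every $d\geq3$, is deduced in Section~4.

The proof also makes a correction. The particular matrix displayed in [H\'e-2017] does not always have corank $\dim\Sy$: in Example~2 it has corank $1$ and there is no nonzero symmetry. That matrix involves only first derivatives of the curvature of the connection. Ours is formed in the same way, except in a degenerate case where a second derivative is needed.

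\smallskip
Several ingredients are borrowed. The connection is the analogue for webs of Kostant's connection for Killing fields [K-1955]. The continuation argument, and the use of successive derivatives of the curvature, follow the pattern of Nomizu [N-1960]. The matrix $\Omega$ below is Wagner's connection of a cubic form (\emph{cf.} [LY-2019]). Lemma~1 is a linear version of the relation between the two basic invariants of a $3$-web in [GL-2006].

\sect{2. The connection of symmetries of a $3$-web}

In this section and the next, $d=3$. Near a point of $U^*$, rescale the $\omega_i$ so that $\omega_1+\omega_2+\omega_3=0$. They are then determined up to order and a common invertible factor. As $\omega_1,\omega_2$ is a coframe, there is a unique $1$-form $\gamma$ with
\[
d\omega_i=\gamma\wedge\omega_i\qquad(1\leq i\leq 3).
\]
Multiplying the $\omega_i$ by $g$ adds $dg/g$ to $\gamma$. So the \emph{Blaschke curvature} $k=d\gamma$ depends only on the web. We write
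\[
k=c\,\omega_1\wedge\omega_2=\kappa\,dx\wedge dy .
\]

\topic{Construction}

If $X$ is a symmetry, then $\Lie_X\omega_i=\lambda_i\omega_i$ for some functions $\lambda_i$. Summing over $i$ shows that these are equal to one function $\lambda$. Put $u_i=\omega_i(X)$. Since $\Lie_X\omega_i=du_i+\gamma(X)\omega_i-u_i\gamma$, a field $X$ is a symmetry if and only if
\begin{equation}\label{first}
du_i-u_i\gamma-t\,\omega_i=0\qquad(1\leq i\leq 3)
\end{equation}
for a function $t$, necessarily equal to $\lambda-\gamma(X)$. Differentiating (\ref{first}) and substituting for $du_i$ gives $u_ik+dt\wedge\omega_i=0$. Also $u_ik+i_Xk\wedge\omega_i=i_X(k\wedge\omega_i)=0$. Hence (\ref{first}) implies
\begin{equation}\label{second}
dt-i_Xk=0 .
\end{equation}

The left sides of (\ref{first}) and (\ref{second}) define a connection $\nabla$ on the module $E=\Theta\oplus\Oh$ of pairs $(X,t)$. In the components $(u_1,u_2,t)$ it reads $\nabla=d+\Gamma_\omega$, with
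\[
\Gamma_\omega=\begin{pmatrix}-\gamma&0&-\omega_1\\ 0&-\gamma&-\omega_2\\ -c\,\omega_2&c\,\omega_1&0\end{pmatrix}.
\]
The order of the $\omega_i$ plays no role in (\ref{first}) and (\ref{second}). Multiplying the $\omega_i$ by $g$ multiplies both $u_i$ and the left side of (\ref{first}) by $g$, and leaves (\ref{second}) unchanged. Therefore $\nabla$ is defined on all of $U^*$ and depends only on the web. By construction, $(X,t)\mapsto X$ identifies $\Ker\nabla$ with $\Sy$.

Using $d\omega_i=\gamma\wedge\omega_i$ and $d\gamma=c\,\omega_1\wedge\omega_2$, we find for the curvature $K$ of $\nabla$ the matrix
\[
d\Gamma_\omega+\Gamma_\omega\wedge\Gamma_\omega=
\begin{pmatrix}0&0&0\\0&0&0\\-\sigma\wedge\omega_2&\sigma\wedge\omega_1&-2k\end{pmatrix},
\qquad \sigma=dc+2c\,\gamma .
\]
In other words, with $\eps=(0,1)\in E$, we have $Ks=-r(s)\,\eps\;dx\wedge dy$, where $r$ is the linear form on $E$ given by
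\begin{equation}\label{r}
r(X,t)\,dx\wedge dy=\big(2c\,t+\sigma(X)\big)\,\omega_1\wedge\omega_2 .
\end{equation}
In particular $r(\eps)=2\kappa$, and $K$, $r$ and $k$ vanish identically as soon as one of them does.

\topic{Expression in the coefficients of $F$}

Extracting a local cube root, choose the common factor so that $\omega_1\omega_2\omega_3=\Phi$. Let $M$ be the $2\times2$ matrix whose rows are the coefficients of $\omega_1$ and $\omega_2$ in the basis $dx,dy$, and put
\[
\Omega=M^{-1}dM=P\,dx+Q\,dy .
\]
For a column $v\in\mathbb C^2$ we have $\Phi(v)=\Phi_0(Mv)$, where the cubic $\Phi_0(z)=-z_1z_2(z_1+z_2)$ has constant coefficients. The chain rule gives $\sum_j v_2^{3-j}v_1^j\,da_j=(\partial_{v_1}\Phi,\partial_{v_2}\Phi)\,\Omega\,v$, that is
\begin{equation}\label{cramer}
\begin{pmatrix}a_1&0&3a_0&0\\2a_2&a_1&2a_1&3a_0\\3a_3&2a_2&a_2&2a_1\\0&3a_3&0&a_2\end{pmatrix}
\begin{pmatrix}\Omega_{12}\\ \Omega_{11}\\ \Omega_{22}\\ \Omega_{21}\end{pmatrix}
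=\begin{pmatrix}da_0\\da_1\\da_2\\da_3\end{pmatrix}.
\end{equation}
This is the Sylvester matrix of the two partial derivatives of $\Phi$, and its determinant is $-3\Delta$. So Cramer's rule gives $\Omega$, with coefficients in $\Oh[1/\Delta]$.

After multiplication by $M^{-1}$, the equations $d\omega_i=\gamma\wedge\omega_i$ become $\Omega\wedge\binom{dx}{dy}=\gamma\wedge\binom{dx}{dy}$. Thus
\[
\gamma=(P_{22}-Q_{21})\,dx+(Q_{11}-P_{12})\,dy .
\]
Finally $\binom{u_1}{u_2}=M\binom{\alpha}{\beta}$, $\kappa=c\det M$ and $d\log\det M=\tr\Omega$. In the components $(\alpha,\beta,t)$, the matrix of $\nabla$ and the form $r$ are therefore
\begin{equation}\label{explicit}
\begin{gathered}
\Gamma=\begin{pmatrix}\Omega_{11}-\gamma&\Omega_{12}&-dx\\ \Omega_{21}&\Omega_{22}-\gamma&-dy\\ -\kappa\,dy&\kappa\,dx&0\end{pmatrix},\\[1mm]
r(X,t)=2\kappa\,t+\big(d\kappa+2\kappa\gamma-\kappa\tr\Omega\big)(X).
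\end{gathered}
\end{equation}
Both have coefficients in $\Oh[1/\Delta]$.

\head{Proposition 1.} \textit{Let $B\subset U^*$ be a ball and $z\in B$. Every germ $s$ of $\Ker\nabla$ at $z$ is determined by $s(z)$ and extends to a horizontal section on $B$. Hence $\Sy$ is a local system on $U^*$. Its rank, denoted by $\dim\Sy$, is at most $3$.}

\pf Transport $s(z)$ along the segments issuing from $z$. This amounts to solving a linear ordinary differential equation that depends holomorphically on the end point, so it produces a holomorphic section $\tilde s$ on $B$. Near $z$ we have $\tilde s=s$, hence $\nabla\tilde s=0$. By the identity theorem, $\nabla\tilde s=0$ on $B$. \done

\sect{3. Dimension of $\Sy$ in case $d=3$}

We use the following classical result (\emph{cf.} [BB-1938] or [PP-2015]).

\head{Theorem 0.} \textit{A nonsingular planar $3$-web is hexagonal if and only if $k=0$. In that case it is given, in suitable local coordinates, by the level curves of $x$, $y$ and $x+y$.}

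\medskip
Write $\nabla_x,\nabla_y$ for the covariant derivatives along $\partial_x,\partial_y$. They act on a linear form $\rho$ on $E$ by
\[
(\nabla_x\rho)(s)=\partial_x\big(\rho(s)\big)-\rho(\nabla_xs),
\]
and likewise for $y$. If $\rho$ is written as a row in the components $(\alpha,\beta,t)$, then $\nabla_x\rho=\partial_x\rho-\rho\,\Gamma(\partial_x)$. The formula for $K$ says that $[\nabla_x,\nabla_y]s=-r(s)\,\eps$. By duality,
\begin{equation}\label{comm}
\nabla_x\nabla_y\rho-\nabla_y\nabla_x\rho=\rho(\eps)\,r .
\end{equation}

Consider the three $3\times 3$ matrices over $\Oh[1/\Delta]$
\[
R_0=\begin{pmatrix}r\\ \nabla_xr\\ \nabla_yr\end{pmatrix},\qquad
R_1=\begin{pmatrix}r\\ \nabla_xr\\ \nabla_x^2r\end{pmatrix},\qquad
R_2=\begin{pmatrix}r\\ \nabla_yr\\ \nabla_y^2r\end{pmatrix}.
\]
Ranks are taken over the field of meromorphic functions on $U$, and ``nonzero'' means not identically zero. \emph{We define $(k_{m\ell})$ to be the first of $R_0,R_1,R_2$ with nonzero determinant, and to be $R_0$ if all three determinants vanish.}

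A horizontal section $s$ satisfies $Ks=0$, that is $r(s)=0$. Differentiating this equality gives
\begin{equation}\label{kill}
R_0s=R_1s=R_2s=0\qquad\text{for } s\in\Ker\nabla .
\end{equation}

\head{Lemma 1.} \textit{If $k\neq0$, then $\rank R_0\geq2$.}

\pf Work near a point of $U^*$ where $k$ does not vanish, and put $\varphi=r/(2\kappa)$. By (\ref{r}),
\[
\varphi(X,t)=t+\eta(X),\qquad\text{where}\quad \eta=\gamma+\frac{dc}{2c},\quad d\eta=k .
\]
Suppose that $\rank R_0\leq 1$. Then $\nabla_x\varphi=\mu\varphi$ and $\nabla_y\varphi=\nu\varphi$ for some functions $\mu,\nu$. We have $\varphi(\eps)=1$ and $\nabla_x\eps=-(\partial_x,0)$, so evaluation on $\eps$ gives $\mu=\eta(\partial_x)$. In the same way $\nu=\eta(\partial_y)$. For $\rho=\varphi$, the left side of (\ref{comm}) is therefore $(\partial_x\nu-\partial_y\mu)\varphi=\kappa\varphi$. The right side is $r=2\kappa\varphi$, a contradiction. \done

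\head{Lemma 2.} \textit{If $k\neq0$ and $\det R_0=\det R_1=\det R_2=0$, then $\dim\Sy=1$.}

\pf By Lemma~1, the rows of $R_0$ span a space $L$ of dimension $2$. As $r\neq0$, one of the pairs $(r,\nabla_xr)$ and $(r,\nabla_yr)$ is a basis of $L$. We treat the first case; the second is the same with $R_2$ in place of $R_1$. Since $\det R_1=0$, we have $\nabla_x^2r\in L$, so $L$ is stable under $\nabla_x$. Since $\nabla_yr\in L$, relation (\ref{comm}) then gives
\[
\nabla_y(\nabla_xr)=\nabla_x(\nabla_yr)-2\kappa\,r\in L .
\]
So $L$ is stable under $\nabla_y$ too.

Choose $z\in U^*$ at which $r$ and $\nabla_xr$ are independent. Near $z$, their common kernel is spanned by a nowhere vanishing section $s$. For $\rho\in L$ we have $\rho(\nabla_xs)=-(\nabla_x\rho)(s)=0$, and likewise for $y$. Hence $\nabla s=\tau\,s$ for a holomorphic $1$-form $\tau$. Now $d\tau\;s=Ks=0$ because $r(s)=0$. Thus $\tau=d\psi$ near $z$, and $e^{-\psi}s$ is horizontal. By (\ref{kill}), the value at $z$ of any horizontal germ is a multiple of $s(z)$. Proposition~1 gives $\dim\Sy=1$. \done

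\head{Theorem 1.} \textit{Let $F$ be of degree $3$ with $\Delta\neq 0$, and let $\Sy$ be the sheaf of symmetries of its web $\W(3)$.}

\smallskip
$a)$ \textit{The connection $(E,\nabla)$ has rank $3$, is meromorphic with poles on $|\Delta|$, and satisfies $\Ker\nabla=\Sy$ outside $|\Delta|$. Its curvature $K$ is zero if and only if $\dim\Sy=3$.}

\smallskip
$b)$ \textit{The matrix $(k_{m\ell})$ depends only on the class of $F$, and}
\[
\dim\Sy=\corank\,(k_{m\ell})\in\{0,1,3\}.
\]
\textit{In particular $\dim\Sy\geq1$ if and only if $\det(k_{m\ell})=0$, and a general $3$-web has no nonzero symmetry. The conditions $\dim\Sy=3$, $(k_{m\ell})=0$ and ``$\,\W(3)$ is hexagonal'' are equivalent.}

\pf The first sentence of $a)$ was proved in Section~2. Replacing $F$ by $gF$ does not change $\nabla$, hence changes neither $r$ nor the $R_j$. There are three cases.

\smallskip
$i)$ Suppose $k=0$. Then $K=0$ and $(k_{m\ell})=0$, and $\dim\Sy=3$ by the Frobenius theorem.

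$ii)$ Suppose $k\neq0$ and some $\det R_j$ is nonzero. Then $(k_{m\ell})$ has corank $0$, and $\dim\Sy=0$ by (\ref{kill}).

$iii)$ Suppose $k\neq0$ and every $\det R_j$ is zero. Then $(k_{m\ell})=R_0$ has corank $1$ by Lemma~1, and $\dim\Sy=1$ by Lemma~2.

\smallskip
This proves the formula for $\dim\Sy$. Each of the conditions $K=0$, $\dim\Sy=3$ and $(k_{m\ell})=0$ holds in case $i)$ and only there. By Theorem~0, the same is true of hexagonality.

Finally, (\ref{cramer}) and (\ref{explicit}) show that, for some $N$, $\Delta^N\det R_0$ is a universal polynomial in the $a_j$ and their derivatives of order at most $4$. It is not the zero polynomial, by Example~1 below. So $\dim\Sy=0$ whenever the $4$-jet of $(a_0,\dots,a_3)$ at one point lies outside a fixed algebraic hypersurface. \done

\head{Remark.} The choice among $R_0,R_1,R_2$ can be avoided by adjoining two indeterminates $p,q$. Let $R$ be the matrix with rows
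\[
r,\qquad(\nabla_x+p\nabla_y)\,r,\qquad(\nabla_x+p\nabla_y)^2r+q\,\nabla_yr .
\]
It is the Wronskian matrix of $r$ along a curve with $y'=p$ and $y''=q$. Then $\dim\Sy=\corank R$ for every $F$. Indeed, $R=0$ in case $i)$. The coefficients of $q$, $1$ and $p^3$ in $\det R$ are $\det R_0$, $\det R_1$ and $\det R_2$, which settles case $ii)$. In case $iii)$, the first two rows are independent by Lemma~1, and $R$ annihilates a nonzero horizontal section.

\topic{Two examples}

Let $w=f(x)+y$ and
\[
F=(w^2-1)\,p^3-2w\,p^2+p,\qquad p=y' .
\]
The slopes are $0$ and $1/(w\pm1)$, and $\Delta=4$. The solution of (\ref{cramer}) has $\Omega_{12}=-dw$ as its only nonzero entry, so $\gamma=f'dy$ and $\kappa=f''$. We use the components $(\alpha,\beta,\lambda)$ with $\lambda=t+f'\beta$; this change affects neither ranks nor determinants. By (\ref{explicit}), $r=f'''\alpha+2f''\lambda$, and horizontal sections are the solutions of
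\begin{equation}\label{ex}
d\alpha=\lambda\,dx+(f'\alpha+\beta)\,dy,\qquad d\beta=\lambda\,dy,\qquad d\lambda=(f''\alpha+f'\lambda)\,dy .
\end{equation}
To compute a covariant derivative of a linear form, one differentiates it and substitutes (\ref{ex}).

\head{Example 1.} For $f=x^3$ we obtain
\[
R_0=\begin{pmatrix}6&0&12x\\0&0&18\\90x^2&6&36x^3\end{pmatrix},\qquad\det R_0=-648 .
\]

\head{Example 2.} \textit{First derivatives of $r$ do not suffice.} For $f=x^2$ we obtain
\[
R_0=\begin{pmatrix}0&0&4\\0&0&0\\8&0&8x\end{pmatrix},\qquad
R_2=\begin{pmatrix}0&0&4\\8&0&8x\\32x&8&16x^2\end{pmatrix}.
\]
Here $R_0$ has corank $1$, but $\det R_2=256$, so $\dim\Sy=0$.

This can be confirmed with the formulas of [H\'e-2017, \S3] alone. The three slopes satisfy $\partial_xp_i=-2x\,p_i^2$ and $\partial_yp_i=-p_i^2$. In the notation used there, this means $g_1=-2x$, $h_1=-1$ and $g_2=g_3=h_2=h_3=0$. The only nonzero $\xi_{ij}$ is $\xi_{12}=-2$, and the matrix given in the proof of Theorem~2 of that paper is
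\[
\begin{pmatrix}-4&0&0\\0&0&0\\-8x&-8&0\end{pmatrix},
\]
which has corank $1$. On the other hand, the system defining the symmetries there reads
\[
\partial_x\beta=0,\qquad\partial_x\alpha=\partial_y\beta,\qquad\partial_y\alpha=2x\alpha+\beta .
\]
The first two equations give $\beta=\beta(y)$ and $\alpha=x\beta'+b(y)$. The third becomes
\[
x\beta''+b'=2x^2\beta'+2xb+\beta .
\]
The coefficients of $x^2$, $x$ and $1$ give in turn $\beta'=0$, $b=0$ and $\beta=0$. Hence $X=0$.

\sect{4. Symmetries of $d$-webs for $d\geq3$}

The case $d=3$ gives the general statement [H\'e-2017, Proposition~1].

\head{Proposition 2.} \textit{For every $d\geq3$, the symmetries of $\W(d)$ form a local system on $U^*$, of rank $0$, $1$ or $3$.}

\pf On a ball $B\subset U^*$ the web splits into $d$ foliations; choose three of them. By Proposition~1, a germ of a symmetry of $\W(d)$ at any point of $B$ extends to $B$ as a symmetry of these three. By the identity theorem, the extension preserves the other foliations as well. So $\Sy$ is a local system of rank at most $3$.

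Suppose that the rank is at least $2$. By Theorem~1 the chosen $3$-web is hexagonal, so we may assume locally that it is given by $x$, $y$ and $x+y$. The fields $\partial_x$, $\partial_y$ and $x\partial_x+y\partial_y$ are symmetries of this $3$-web, and therefore span its space $V$ of symmetries. The flow of $X\in V$ consists of translations or homotheties. Hence $X$ preserves a further foliation, of slope $p_i(x,y)$, if and only if $X(p_i)=0$.

Two linearly independent elements of $V$ are independent at a generic point, because the coefficients of $1,x,y$ in their determinant are, up to sign, the three $2\times2$ minors of their coordinates in $V$. So every $p_i$ is constant, and $\Sy=V$ has rank $3$. \done

\bigskip
\begin{center}\textbf{References}\end{center}

\begin{list}{}{\setlength{\leftmargin}{2.2cm}\setlength{\labelwidth}{2cm}\setlength{\itemsep}{0pt}}

\item[{[BB-1938]}] \textsc{W. Blaschke} and \textsc{G. Bol}, \textit{Geometrie der Gewebe}, Springer, Berlin, 1938.

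\item[{[C-1908]}] \textsc{\'E. Cartan}, \textit{Les sous-groupes des groupes continus de transformations}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1908), 57--194.

\item[{[CP-2024]}] \textsc{J. Cresson} and \textsc{J. Palafox}, \textit{Application des groupes de Lie \`a la recherche des sym\'etries des tissus implicites du plan}, Ann. Math. Blaise Pascal \textbf{31} (2024), 65--82.

\item[{[GL-2006]}] \textsc{V. V. Goldberg} and \textsc{V. V. Lychagin}, \textit{On the Blaschke conjecture for $3$-webs}, J. Geom. Anal. \textbf{16} (2006), 69--115; arXiv:math/0411460.

\item[{[H\'e-2017]}] \textsc{A. H\'enaut}, \textit{Infinitesimal symmetries for implicit planar webs}, arXiv:1709.10103 (2017).

\item[{[H\'e-2022]}] \textsc{A. H\'enaut}, \textit{Lie symmetries for implicit planar webs}, J. Math. Sci. Univ. Tokyo \textbf{29} (2022), 115--148.

\item[{[K-1955]}] \textsc{B. Kostant}, \textit{Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold}, Trans. Amer. Math. Soc. \textbf{80} (1955), 528--542.

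\item[{[LY-2019]}] \textsc{V. Lychagin} and \textsc{V. Yumaguzhin}, \textit{On equivalence of third order linear differential operators on two-dimensional manifolds}, arXiv:1904.08664 (2019).

\item[{[N-1960]}] \textsc{K. Nomizu}, \textit{On local and global existence of Killing vector fields}, Ann. of Math. \textbf{72} (1960), 105--120.

\item[{[PP-2015]}] \textsc{J. V. Pereira} and \textsc{L. Pirio}, \textit{An Invitation to Web Geometry}, IMPA Monographs \textbf{2}, Springer, 2015.

\item[{[R-2005]}] \textsc{O. Ripoll}, \textit{D\'etermination du rang des tissus du plan et autres invariants g\'eom\'etriques}, C. R. Acad. Sci. Paris \textbf{341} (2005), 247--252.

\end{list}

\end{document}
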